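\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\newcommand{\pr}{\mathsf P}
\newcommand{\ep}{\mathsf E}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vn}{{\bm n}}
\newcommand{\vk}{{\bm k}}
\newcommand{\vi}{{\bm i}}
\newcommand{\vj}{{\bm j}}
\newcommand{\vh}{{\bm h}}
\newcommand{\vm}{{\bm m}}
\newcommand{\one}{{\bm 1}}
\newcommand{\zero}{{\bm 0}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{\bf A strong invariance principle for negatively associated random fields under the optimal moment condition}
\author{Claude}
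\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang (2006) gave the moment condition for the law of the iterated logarithm of a weakly stationary, identically distributed, negatively associated random field. We show that the same hypotheses yield a strong invariance principle: the rectangular sums are almost surely within $o((|\vn|\log\log|\vn|)^{1/2})$ of a multiple of a Brownian sheet. No rate of decay of the covariances is assumed, and neither the moment condition nor the error term can be improved. The result follows from a Gaussian approximation for non-stationary fields, which holds for rectangles of all shapes under a covariance condition whose critical exponent we determine. We also find the constant in the law of the iterated logarithm when some sides of the rectangles may stay bounded.
\end{abstract}

\section{Introduction and the strong invariance principle}

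Following Alam and Saxena (1981) and Joag-Dev and Proschan (1983), we call a family of random variables negatively associated (NA) if $\Cov(f,g)\le0$ for any two bounded, coordinatewise non-decreasing functions $f,g$ of disjoint finite subfamilies. For stationary NA sequences, a finite variance suffices for the central limit theorem (Newman 1984), the law of the iterated logarithm (Shao and Su 1999) and its functional form (Zhang 2001). We are concerned with random fields, and with the stronger property that the partial sums stay almost surely close to a Gaussian process.

For $\vn\in\N^d$ and $\vh\in\Z^d$ put $|\vn|=n_1\cdots n_d$ and $\|\vh\|=|h_1|+\dots+|h_d|$. We write $\vn\to\infty$ when $\min_sn_s\to\infty$; this is more restrictive than $|\vn|\to\infty$. A \emph{sector} is a set $\{\vn:\max_sn_s\le C\min_sn_s\}$. A \emph{rectangle} is a product of intervals of integers, such as $[\one,\vn]=\{\vk\in\N^d:\vk\le\vn\}$. For a field $\{X_\vi;\vi\in\N^d\}$ and a finite set $A$, with cardinality $|A|$, let $X(A)=\sum_{\vi\in A}X_\vi$ and $S_\vn=X([\one,\vn])$. Finally,
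$$\log x=\ln(x\vee e),\qquad a(x)=(x\log\log x)^{1/2},\qquad w(x)=\frac{x^2\log^{d-1}x}{\log\log x}.$$

If the field is NA and weakly stationary, its covariance function $\Upsilon(\vh)=\Cov(X_\vi,X_{\vi+\vh})$ is non-positive for $\vh\ne\zero$, and
\begin{equation}\label{var}
0\le\Var\,S_\vn=|\vn|\sum_{\vh}\Upsilon(\vh)\prod_{s=1}^d\Big(1-\frac{|h_s|}{n_s}\Big)^+ .
\end{equation}
Hence $\sum_{\vh\ne\zero}|\Upsilon(\vh)|\le\Upsilon(\zero)$ and $\sigma^2:=\sum_\vh\Upsilon(\vh)\ge0$. Our starting point is the following result.

\begin{theoremA}[Zhang 2006]
Let $d\ge2$ and let $\{X_\vi\}$ be a weakly stationary, identically distributed NA field. If
\begin{equation}\label{mom}
\ep X_\one=0\quad\text{and}\quad\ep w(|X_\one|)<\infty,
\end{equation}
then $\limsup_{\vn\to\infty}S_\vn/a(|\vn|)=\sigma\sqrt{2d}$ a.s. Conversely, if $\limsup_{\vn\to\infty}|S_\vn|/a(|\vn|)$ is finite with positive probability, then \eqref{mom} holds.
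\end{theoremA}

For independent variables this law is due to Wichura (1973), and the corresponding strong approximation to Strassen (1964) for $d=1$ and to Morrow (1981) and Li and Wu (1989) for $d\ge2$. The strong approximations known for NA fields need much more than \eqref{mom}. Bulinski and Shashkin (2006) and Cai (2011) assume moments of order $2+\delta$ and exponentially decaying covariances, and Shashkin (2008) allows a power rate of decay. The theorem of Bulinski and Shashkin also requires $\sigma>0$, and each $n_s$ must exceed a fixed power of $|\vn|$. Bonnerjee and Karmakar (2026) treat functions of i.i.d.\ innovations with $2+\delta$ moments and polynomially decaying dependence. Under such assumptions the error is smaller than the sums by a power. Our first theorem shows that an approximation on the scale of the iterated logarithm needs nothing beyond the hypotheses of Theorem A. We are not aware of this result even for $d=1$.

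\begin{theorem}\label{th1}
Let $d\ge1$ and let $\{X_\vi;\vi\in\N^d\}$ be a weakly stationary, identically distributed NA field satisfying \eqref{mom}. Then the field can be defined on one probability space with a standard Brownian sheet $W$ so that
\begin{equation}\label{sip}
\lim_{\vn\to\infty}\ \frac{\max_{\vk\le\vn}|S_\vk-\sigma W_\vk|}{(|\vn|\log\log|\vn|)^{1/2}}=0\quad a.s.
\end{equation}
If \eqref{mom} is replaced by $\ep X_\one=0$ and $\ep X_\one^2<\infty$, then \eqref{sip} holds within every sector.
\end{theorem}

The law in Theorem A follows at once, and so does its functional version, by Wichura's theorems for $W$. By the converse part of Theorem A, condition \eqref{mom} is also necessary for \eqref{sip} when $d\ge2$.

We deduce Theorem \ref{th1} from a result which needs neither stationarity nor identical distributions, and in which only the volume of the rectangle has to grow. Assume that, for some random variable $\xi\ge0$,
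\begin{equation}\label{dom}
\ep X_\vi=0,\qquad \pr(|X_\vi|>x)\le\pr(\xi>x)\ \text{ for all }\vi\text{ and }x,\qquad\ep\xi^2<\infty .
\end{equation}
Put $\gamma(\vh)=\sup\{|\Cov(X_\vi,X_\vj)|:\vj-\vi=\vh\}$ and consider the condition
\begin{equation}\label{cov}
\sum_{\|\vh\|\le r}\gamma(\vh)=O\big((\log\log r)^\alpha\big),\qquad r\to\infty.
\end{equation}
Every weakly stationary NA field satisfies it with $\alpha=0$.

\begin{theorem}\label{th2}
Let $d\ge1$ and let $\{X_\vi\}$ be an NA field satisfying \eqref{dom}, and \eqref{cov} for some $0\le\alpha<1$. Then it can be defined on one probability space with a centered Gaussian field $\{G_\vi\}$ having the same covariances so that
\begin{equation}\label{gauss}
\max_{R\subset[\one,\vn]}|X(R)-G(R)|=o\big(a(|\vn|)\big)\quad a.s.
\end{equation}
as $|\vn|\to\infty$ within any sector, the maximum being over rectangles. If $\ep w(\xi)<\infty$, then \eqref{gauss} holds as $|\vn|\to\infty$ with no restriction on $\vn$.
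\end{theorem}

When thin rectangles are admitted, the constant in Theorem A may change. For $J\subset\{1,\dots,d\}$ let $\sigma_J^2$ be the sum of $\Upsilon(\vh)$ over those $\vh$ with $h_s=0$ for all $s\notin J$.

\begin{theorem}\label{th3}
For a weakly stationary, identically distributed NA field satisfying \eqref{mom},
$$\limsup_{|\vn|\to\infty}\frac{S_\vn}{(2|\vn|\log\log|\vn|)^{1/2}}=\max_{J\ne\emptyset}|J|^{1/2}\sigma_J\quad a.s.$$
\end{theorem}

For example, if $X_{(i,j)}=\eta_{(i,j)}-\eta_{(i,j+1)}$ with i.i.d.\ standard normal $\eta$'s, then $\sigma=0$ while this constant is $\sqrt2$. So $\vn\to\infty$ cannot be replaced by $|\vn|\to\infty$ in \eqref{sip}. The last theorem shows that the range of $\alpha$ and the error term are best possible.

\begin{theorem}\label{th4}
{\rm(a)} For each $d\ge1$ there is an NA field with standard normal marginals which satisfies \eqref{cov} with $\alpha=1$ and has the following property. For every centered Gaussian field $G$ with the same covariances, defined on the same space,
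$$\limsup_{\vn\to\infty}\max_{R\subset[\one,\vn]}|X(R)-G(R)|/a(|\vn|)>0\quad a.s.$$

{\rm(b)} Let $d\ge2$ and $0<\epsilon(x)\to0$ as $x\to\infty$. There is an i.i.d.\ field satisfying \eqref{mom} such that, for every Brownian sheet $W$ on the same space,
$$\limsup_{\vn\to\infty}\frac{\max_{\vk\le\vn}|S_\vk-\sigma W_\vk|}{\epsilon(|\vn|)a(|\vn|)}=\infty\quad a.s.$$
\end{theorem}

Part (b) is elementary; its counterpart for $d=1$ is due to Major (1976).

The usual method compares block sums with independent variables, at a cost given by the covariances between the blocks. When $d\ge2$, two blocks may be separated in one coordinate only, and without a rate of decay these costs need not be summable over the $d$-parameter family of scales. (The estimate of $J_{\vk,1}$ in Zhang (2006) counts only lags which are large in every coordinate. Our proof does not use that estimate.) We apply the covariance inequality only to pairs of sites which are separated in all the long directions of a block, and handle the other pairs by an expansion. The two estimates are turned into a coupling by transport along a Gaussian interpolation. This flow comes from Otto and Villani (2000). It was combined with Stein's method by Ledoux, Nourdin and Peccati (2015) and Bonis (2020), and used for moderate deviations by Fang and Koike (2023). For Stein's method under negative association see also Wiroonsri (2017). Section 2 contains the general inequalities, and Section 3 the proofs of the theorems.

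\section{Maximal inequalities and a coupling inequality}

The letter $C$ denotes constants which may depend on $d$ and on the field, and $\|\cdot\|_p$ is the $L^p$ norm. We use three facts from Joag-Dev and Proschan (1983). Functions of disjoint parts of an NA family, all non-decreasing or all non-increasing, are NA. A union of independent NA families is NA. A Gaussian family with non-positive correlations is NA. The first lemma collects known inequalities.

\begin{lemma}\label{basic}
Let $\zeta_1,\dots,\zeta_N$ be centered, square integrable and NA.
\begin{itemize}
\item[\rm(a)] If $|\zeta_u|\le b$ and $\sum\ep\zeta_u^2\le V$, then $\pr(|\sum\zeta_u|>\sqrt{2Vx}+bx)\le2e^{-x}$ for $x>0$.
\item[\rm(b)] $\|\sum\zeta_u\|_p\le2\sqrt p\,(\sum\|\zeta_u\|_p^2)^{1/2}$ for $p\ge2$.
\item[\rm(c)] $\sum_{u,v}|\ep\zeta_u\zeta_v|\le2\sum\ep\zeta_u^2$.
\item[\rm(d)] If a smooth function $F$ does not depend on its $u$th argument and $|\partial_vF|\le b_v$ for $v\ne u$, then $|\ep\zeta_uF(\zeta)|\le\sum_{v\ne u}b_v|\ep\zeta_u\zeta_v|$.
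\item[\rm(e)] If $\phi,\psi$ are non-decreasing and $1$-Lipschitz and $u\ne v$, then $|\Cov(\phi(\zeta_u),\psi(\zeta_v))|\le|\ep\zeta_u\zeta_v|$.
\end{itemize}
\end{lemma}

\begin{proof}
By Shao (2000), $\ep\phi(\sum\zeta_u)\le\ep\phi(\sum\zeta_u^*)$ for convex $\phi$, where the $\zeta_u^*$ are independent with the same marginals. So (a) follows from the usual proof of Bernstein's inequality, and (b) from symmetrization and Khinchin's inequality. Part (c) restates $\Var\sum\zeta_u\ge0$. Parts (d) and (e) are forms of Newman's covariance inequality. For (d), both functions $\sum_{v\ne u}b_v\zeta_v\pm F(\zeta)$ are non-decreasing, so their covariances with $\zeta_u$ are non-positive. For (e), the functions $x-\phi(x)$ and $x-\psi(x)$ are non-decreasing, so $\ep\zeta_u\zeta_v$ is a sum of four non-positive covariances, one of which is $\Cov(\phi(\zeta_u),\psi(\zeta_v))$.
\end{proof}

Let $\varphi_b(x)=(-b)\vee(x\wedge b)$. We shall twice use the following \emph{grid decomposition}. Cut each side of a rectangle $D$ into equal intervals, and call the part of $D$ where one coordinate lies in one of these intervals a layer. Every rectangle in $D$ is then the disjoint union of a grid rectangle, possibly empty, and at most $2d$ rectangles, each contained in a layer of thickness greater than one.

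\begin{lemma}\label{max}
Let $\{X_\vi\}$ be an NA field satisfying \eqref{dom}, and put $V(R)=\sum_{\vi\in R}\ep X_\vi^2$. Almost surely, as $|\vn|\to\infty$ within any sector,
\begin{equation}\label{maxeq}
|X(R)|\le C\big(V(R)\log\log|\vn|\big)^{1/2}+o\big(a(|\vn|)\big)
\end{equation}
uniformly over rectangles $R\subset[\one,\vn]$. No restriction to sectors is needed if $\ep w(\xi)<\infty$, or if $|X_\vi|\le C|\vi|^{1/4}$ for all $\vi$.
\end{lemma}

\begin{proof}
It suffices to consider $\vn$ whose coordinates are powers of two. Write $N=|\vn|=2^k$. There are at most $(k+1)^{d-1}$ such $\vn$ for each $k$, and boundedly many in a sector. Fix $\epsilon\in(0,1)$ and let $\tau=\tau_k=\epsilon(N/\log k)^{1/2}$.

\emph{Large values.} Put $T_\vn=\sum_{\vi\le\vn}(|X_\vi|-\tau)^+$. Then $\ep T_\vn\le N\tau^{-1}\ep[\xi^2;\xi>\tau]=o(a(N))$. We claim that also $T_\vn=o(a(N))$ a.s. If $|X_\vi|\le C|\vi|^{1/4}$, then $T_\vn=0$ for large $k$. In a sector, as in de Acosta (1983),
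$$\sum_\vn\frac{\ep T_\vn}{a(N)}\le\frac C\epsilon\,\ep\Big[\xi\sum_{k:\tau_k<\xi}\tau_k\Big]\le\frac C\epsilon\,\ep\xi^2<\infty .$$
This covers $d=1$. Now let $d\ge2$ and $\ep w(\xi)<\infty$. For fixed $\delta>0$ we have $w(\delta a(2^k))\asymp2^kk^{d-1}$ and $w(\tau_k)\asymp2^kk^{d-1}/\log^2k$. Hence, with $p_k=2^k\pr(\xi>\tau_k)$,
$$\sum_kk^{d-1}2^k\,\pr\big(\xi>\delta a(2^k)\big)<\infty,\qquad\sum_k\frac{k^{d-1}p_k}{\log^2k}<\infty .$$
The first series shows that eventually $\max_{\vi\le\vn}|X_\vi|\le\delta a(N)$. The second gives $p_k=O(k^{-1}\log^2k)=O(1/\log^2k)$, and therefore $\sum k^{d-1}p_k^2<\infty$. By negative association, the probability that two of the $X_\vi$, $\vi\le\vn$, exceed $\tau$, or that two are below $-\tau$, is at most $p_k^2$. Thus eventually $T_\vn\le2\delta a(N)$, and the claim follows. We may now replace $X_\vi$ by $X'_\vi=\varphi_\tau(X_\vi)-\ep\varphi_\tau(X_\vi)$.

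\emph{Grid rectangles.} Let $Q$ be the power of two in $[k^4,2k^4)$, and cut the $s$th side of $[\one,\vn]$ into $n_s\wedge Q$ equal intervals. There are at most $Ck^{8d}$ grid rectangles. By Lemma \ref{basic}(a) with $x=10d\log k$ and the Borel--Cantelli lemma, eventually all of them satisfy
$$|X'(R)|\le C(V(R)\log k)^{1/2}+C\epsilon a(N).$$

\emph{Rectangles in layers.} There are at most $Ck^4$ layers $P$ of thickness greater than one, and each has $|P|\le Nk^{-4}$. Let $\tau'=N^{1/2}k^{-2}$, which is less than $\tau$ for large $k$, and $X''_\vi=\varphi_{\tau'}(X_\vi)-\ep\varphi_{\tau'}(X_\vi)$. There are at most $N^2$ rectangles in $[\one,\vn]$. So Lemma \ref{basic}(a) with $x=3k$ shows that eventually $|X''(R)|\le CN^{1/2}/k$ for all rectangles $R$ contained in such layers. The function $\psi=\varphi_\tau-\varphi_{\tau'}$ is non-decreasing, and for $R\subset P$,
$$|X'(R)-X''(R)|\le\sum_{\vi\in P}\big(|\psi(X_\vi)|+\ep|\psi(X_\vi)|\big).$$
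The mean of the right side is at most $2|P|\ep\xi^2/\tau'\le CN^{1/2}k^{-2}$. Apply Lemma \ref{basic}(a), with $x=10d\log k$, to the centered versions of $\psi^+(X_\vi)$ and of $\psi^-(X_\vi)$. It shows that eventually the right side is at most $C\epsilon a(N)$ for all $P$. Since $\epsilon$ is arbitrary, the grid decomposition gives \eqref{maxeq}.
\end{proof}

\begin{lemma}\label{gmax}
Let $\{F_\vi\}$ be a centered stationary Gaussian field with bounded spectral density, and let $v\ge\max_{\vk\le\vn}\Var\,F([\one,\vk])$, $v>0$. Then
$$\pr\Big(\max_{\vk\le\vn}|F([\one,\vk])|>C|\vn|^{1/2}+x\Big)\le2e^{-x^2/(2v)},\qquad x>0.$$
\end{lemma}

\begin{proof}
We have $\ep(F([\one,\vk])-F([\one,\vj]))^2\le C\ep(W_\vk-W_\vj)^2$. The Sudakov--Fernique inequality and Cairoli's maximal inequality for $W$ bound the expected maximum by $C|\vn|^{1/2}$. Now apply the Gaussian concentration inequality.
\end{proof}

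We turn to the coupling. It controls each coordinate separately, with no dependence on the dimension. Let $Y,Y',\Theta,Z$ be independent random vectors in $\R^N$. Assume that $Y$ is bounded and centered with covariance matrix $\Sigma$, that $Y'$ is $N(0,\Sigma)$, that $\Theta$ is bounded, and that $Z$ is standard normal. For an invertible diagonal matrix $\Delta$ put
$$\Xi=\Theta+\Delta Z,\qquad U_t=Y\cos t+Y'\sin t+\Xi,\qquad0\le t\le\pi/2 .$$
Given $t$ and a Borel function $g$ with $|g|\le1$, define the smooth function
\begin{equation}\label{f}
f(y)=\ep g(y\cos t+Y'\sin t+\Xi).
\end{equation}

\begin{proposition}\label{couple}
Suppose that for each $c$ in a given set of coordinates there are $\beta_c\ge0$ and $p_c>1$ such that, for all $t$ and $g$,
\begin{equation}\label{stein}
\Big|\ep Y_cf(Y)-\sum_{c'}\Sigma_{cc'}\ep\partial_{c'}f(Y)\Big|\le\beta_c+\frac13\big(\ep|g(U_t)|\big)^{1-1/p_c}.
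\end{equation}
Then there is a coupling $(U,U')$ of the laws of $Y+\Xi$ and $Y'+\Xi$ such that, for all these $c$,
\begin{equation}\label{coupleeq}
\ep\big(|U_c-U_c'|-2\big)^+\le2(\beta_c+3^{-p_c}).
\end{equation}
\end{proposition}

\begin{proof}
Let $v_t(x)=\ep[\dot U_t\mid U_t=x]$, where $\dot U_t=-Y\sin t+Y'\cos t$. Put $B_t=Y\cos t+\Theta$ and $\Gamma_t=\Sigma\sin^2t+\Delta^2$. Gaussian regression gives
$$v_t(x)=\ep\big[-Y\sin t+\sin t\cos t\;\Sigma\Gamma_t^{-1}(x-B_t)\bigm|U_t=x\big].$$
The conditional law of the bounded pair $(Y,\Theta)$ has, with respect to its unconditional law, a density proportional to $\exp\langle\Gamma_t^{-1}B_t,x-B_t/2\rangle$. Hence $v$ and $\nabla_xv$ are continuous in $(t,x)$, and $\nabla_xv$ is bounded. So $\dot x=v_t(x)$ has a global $C^1$ flow $\Psi_{s,t}$.

If $\phi$ is smooth with compact support, then $\phi_s=\phi\circ\Psi_{s,t}$ satisfies $\partial_s\phi_s+\langle v_s,\nabla\phi_s\rangle=0$, so that $\frac d{ds}\ep\phi_s(U_s)=0$. Therefore $\Psi_{0,t}(U_0)$ has the law of $U_t$. Take $U=U_0$ and $U'=\Psi_{0,\pi/2}(U_0)$. Then
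\begin{equation}\label{length}
\ep\big(|U_c-U'_c|-\pi/2\big)^+\le\int_0^{\pi/2}\ep\big(|v_{t,c}(U_t)|-1\big)^+dt .
\end{equation}
Gaussian integration by parts in $Y'$ yields
$$\ep v_{t,c}(U_t)g(U_t)=\ep\dot U_{t,c}\,g(U_t)=-\sin t\,\Big\{\ep Y_cf(Y)-\sum_{c'}\Sigma_{cc'}\ep\partial_{c'}f(Y)\Big\}.$$
Choose $g=\operatorname{sign}(v_{t,c})I\{|v_{t,c}|>1\}$ and put $q=\ep|g(U_t)|$. By \eqref{stein}, the integrand in \eqref{length} is at most $\beta_c+\frac13q^{1-1/p_c}-q$. The quantity $\frac13q^{1-1/p_c}-q$ is non-positive if $q\ge3^{-p_c}$, and at most $3^{-p_c}$ otherwise. This proves \eqref{coupleeq}.
\end{proof}

\section{Proofs of the theorems}

We first construct the vector to which Proposition \ref{couple} will be applied. Assume the hypotheses of Theorem \ref{th2}. For $\vm\in\{0,1,\dots\}^d$ consider the \emph{box} $D_\vm=\prod_s[2^{m_s},2^{m_s+1})$. Define the integer $\nu=\nu(\vm)\ge1$ by $2^{\nu-1}\le\log\|\vm\|<2^\nu$, and put
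$$L_\vm=2^\nu,\qquad\theta_\vm=L_\vm^{1/2}\nu^{-d-1}.$$
Then $a(|D_\vm|)\asymp(|D_\vm|L_\vm)^{1/2}$. For $\vi\in D_\vm$ write $\vm(\vi)=\vm$ and
$$\overline X_\vi=\varphi_{L_\vm}(X_\vi)-\ep\varphi_{L_\vm}(X_\vi),\qquad\zeta_\vi=|D_\vm|^{-1/2}\,\overline X_\vi .$$
Cut the $s$th side of $D_\vm$ into $2^{m_s}\wedge2^{\lfloor\log_2\nu\rfloor}$ equal intervals. This divides $D_\vm$ into at most $\nu^d$ \emph{cells}. For a cell $c\subset D_\vm$ let
$$Y_c=\zeta(c),\qquad\Xi_c=\Theta_c+Z_c/L_\vm .$$
Here $\Theta_c$ is uniform on $[-\theta_\vm,\theta_\vm]$, $Z_c$ is standard normal, and all these variables are independent of each other and of $X$. For $A\subset\N^d$ let $Y^A$ be the vector with coordinates $\zeta(c\cap A)$.

Next we attach a neighborhood to each site of $D_\vm$. Assume that $\nu=\nu(\vm)\ge\nu_0$, where $\nu_0$ is a sufficiently large constant, and write $L=2^\nu$. Let $B_\vm$ be the union of the boxes $D_{\vm'}$ with $\|\vm'-\vm\|\le L^2$. Since $\|\vm\|\ge e^{L/2}$, these boxes satisfy $|\nu(\vm')-\nu|\le1$, and $B_\vm$ contains at most $L^C$ cells. Put
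$$M=2^{\nu^2},\qquad M_s=M^{3^{s-1}}\quad(1\le s\le d).$$
What matters about this choice is that $M$ grows faster than every power of $L$, while
\begin{equation}\label{M}
\log M_d\le C\nu^2,\qquad M_1\cdots M_{s-1}=(M_s/M)^{1/2}.
\end{equation}
Cut every interval $[2^\mu,2^{\mu+1})$ with $2^\mu\ge M_d$ into $M_s$ equal parts, called $s$-intervals. These depend on $\vm$ only through $\nu$. Call the direction $s$ \emph{long} if $2^{m_s}\ge M_d$. There is a long direction, because $\max_sm_s\ge e^{L/2}/d$.

For long $s$, an \emph{$s$-slab} is the set of $\vj\in B_\vm$ for which $j_s$ lies in a given $s$-interval of $[2^{m_s},2^{m_s+1})$. There are $M_s$ of them, and each occupies a fraction $0$ or $1/M_s$ of any box. For $\vi\in D_\vm$ let $\cN(\vi)$ be the union, over long $s$, of the $s$-slabs containing $\vi$. In particular $\vi\in\cN(\vi)$. For a cell $c\subset D_\vm$ define
$$\beta_c=2\sum_{\vi\in c}\ \sum_{\vj\notin\cN(\vi)}\frac{|\ep\zeta_\vi\zeta_\vj|}{\theta_{\vm(\vj)}}.$$
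The next two lemmas treat the sites outside and inside these neighborhoods.

\begin{lemma}\label{far}
For $\nu\ge\nu_0$,
$$\sum_{\vm:\,\nu(\vm)=\nu}\ \sum_{c\subset D_\vm}\beta_c\le C\nu^{3d+1}L^{\alpha-1/2}.$$
\end{lemma}

\begin{proof}
Let $\vi\in D_\vm$, $\vj\in D_{\vm'}$ and $\vh=\vj-\vi\ne\zero$. Then $\log\log\|\vh\|\le C(L\vee L_{\vm'})$, and by Lemma \ref{basic}(e),
\begin{equation}\label{zz}
|\ep\zeta_\vi\zeta_\vj|\le\gamma(\vh)(|D_\vm||D_{\vm'}|)^{-1/2}\le2^d\gamma(\vh)\prod_s(i_sj_s)^{-1/2}.
\end{equation}

First let $r=\|\vm'-\vm\|>L^2$. For given $\vh$, the number of $\vi\in D_\vm$ with $\vi+\vh\in D_{\vm'}$ is at most $\prod_s2^{m_s\wedge m'_s}=(|D_\vm||D_{\vm'}|)^{1/2}2^{-r/2}$. Also $L\vee L_{\vm'}\le Cr$ and $1/\theta_{\vm'}\le C$. There are at most $Ce^{dL}$ indices $\vm$ with $\nu(\vm)=\nu$. By \eqref{cov}, the pairs with $\vj\notin B_\vm$ therefore contribute at most
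$$Ce^{dL}\sum_{r>L^2}r^d2^{-r/2}\le C/L .$$

Now let $\vj\in B_\vm\setminus\cN(\vi)$. For $h\in\Z$ let $E_s(h)$ be the set of $x\ge1$ such that $x+h\ge1$ and either $x<M_d$, or $x+h$ lies outside the $s$-interval containing $x$. Then $i_s\in E_s(h_s)$ for every $s$, long or not. We claim that, uniformly in $h$,
\begin{equation}\label{oned}
\sum_{x\in E_s(h)}\big(x(x+h)\big)^{-1/2}\le C\log M_d .
\end{equation}
Put $x_0=2M_d(|h|+1)$. With $y=x\wedge(x+h)$, the terms with $x\le x_0$ add up to at most
$$\sum_{1\le y\le|h|}(y|h|)^{-1/2}+\sum_{|h|<y\le x_0}y^{-1}\le C\log M_d .$$
If $x>x_0$, then $x+h\ge x/2$, and the interval $[2^\mu,2^{\mu+1})$ containing $x$ has at most $M_s|h|$ points in $E_s(h)$. These terms add up to at most $\sum_{2^{\mu+1}>x_0}2M_s|h|2^{-\mu}\le4$. This proves \eqref{oned}.

For the pairs under consideration, $1/\theta_{\vm'}\le C\nu^{d+1}L^{-1/2}$ and $\log\log\|\vh\|\le CL$. Sum \eqref{zz} first over all $\vi$ with $\nu(\vm(\vi))=\nu$, keeping $\vh$ fixed, and then over $\vh$. By \eqref{oned}, \eqref{M} and \eqref{cov}, their contribution is at most $C\nu^{d+1}L^{-1/2}\cdot\nu^{2d}\cdot L^\alpha$.
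\end{proof}

\begin{lemma}\label{near}
Restrict $Y$ and $\Xi$ to the cells of the boxes $D_\vm$ with $\|\vm\|\le K$. If $\nu_0$ is large enough, independently of $K$, then \eqref{stein} holds for every such cell $c\subset D_\vm$ with $\nu(\vm)\ge\nu_0$, with the above $\beta_c$ and with $p_c=(d+1)L_\vm$.
\end{lemma}

\begin{proof}
Set $\zeta_\vj=0$ outside the retained boxes, which can only decrease $\beta_c$, and take $Y'$ independent of $(X,\Theta,Z)$. Fix $c$, $t$ and $g$, and write $p=p_c$.

\emph{Step 1: removing the distant sites.} The function \eqref{f} involves a convolution with the law of $\Theta_{c'}$, so $|\partial_{c'}f|\le1/\theta_{\vm'}$ for $c'\subset D_{\vm'}$. The vector $Y-Y^{\cN(\vi)}$ depends only on the $\zeta_\vj$ with $\vj\notin\cN(\vi)$. Hence each of
$$\sum_{\vi\in c}\big|\ep\zeta_\vi f(Y-Y^{\cN(\vi)})\big|,\qquad\sum_{\vi\in c}\big|\big\langle\ep\zeta_\vi(Y-Y^{\cN(\vi)}),\ep\nabla f(Y)\big\rangle\big|$$
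is at most $\beta_c/2$, the first by Lemma \ref{basic}(d). The left side of \eqref{stein} is thus at most $\beta_c+|\Lambda|$, where
$$\Lambda=\sum_{\vi\in c}\Big\{\ep\zeta_\vi\big[f(Y)-f(Y-Y^{\cN(\vi)})\big]-\big\langle\ep\zeta_\vi Y^{\cN(\vi)},\ep\nabla f(Y)\big\rangle\Big\}.$$

Let $\kappa$ be the diagonal matrix with entry $L_{\vm'}\cos t$ at the cells of $D_{\vm'}$, and put
$$\lambda(z)=\exp\big(-\langle\kappa z,Z\rangle-|\kappa z|^2/2\big),$$
where $|\cdot|$ is the Euclidean norm. Shifting $Z$ gives $f(y-z)=\ep[g(y\cos t+Y'\sin t+\Xi)\lambda(z)]$. Conditioning on $X$, we obtain $\Lambda=-\ep[g(U_t)\cR]$, where
$$\cR=\sum_{\vi\in c}\Big\{\zeta_\vi\big[\lambda(Y^{\cN(\vi)})-\lambda(0)\big]-\big\langle\ep\zeta_\vi Y^{\cN(\vi)},\nabla\lambda(0)\big\rangle\Big\}.$$
By H\"older's inequality, $|\Lambda|\le\|\cR\|_p(\ep|g(U_t)|)^{1-1/p}$. It remains to prove that $\|\cR\|_p\le1/3$.

\emph{Step 2: adding the slabs one direction at a time.} Fix a long $s$. Let $u$ range over the ways of choosing one $s'$-slab for each long $s'<s$. By \eqref{M} there are at most $(M_s/M)^{1/2}$ choices. Let $A_u$ be the union of the chosen slabs, and $c_u$ the part of $c$ lying in all of them. (For the first long direction, $A_u=\emptyset$ and $c_u=c$.) Let $P_v$, $1\le v\le M_s$, be the $s$-slabs, and put
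$$H_{uv}=\zeta(c_u\cap P_v),\qquad V_u=Y^{A_u},\qquad T_{uv}=Y^{P_v\setminus A_u}.$$
The sets $c_u\cap P_v$ partition $c$. Telescoping over the long directions gives $\cR=\sum_s(I_s+II_s+III_s)$, where
\begin{align*}
I_s&=\sum_{u,v}H_{uv}\big[\lambda(V_u+T_{uv})-\lambda(V_u)-\langle T_{uv},\nabla\lambda(V_u)\rangle\big],\\
II_s&=\sum_u\Big\langle\sum_v\big(H_{uv}T_{uv}-\ep H_{uv}T_{uv}\big),\nabla\lambda(V_u)\Big\rangle,\\
III_s&=\sum_{u,v}\big\langle\ep H_{uv}T_{uv},\nabla\lambda(V_u)-\nabla\lambda(0)\big\rangle .
\end{align*}

\emph{Step 3: moment bounds.} Only the cells $c',c''$ of $B_\vm$ occur here. There are at most $L^C$ of them, and the corresponding entries of $\kappa$ are at most $2L$. Since $|\overline X_\vj|\le4L$ on $B_\vm$, Lemma \ref{basic}(b) gives, for all $r\ge2$,
\begin{equation}\label{slab}
\|H_{uv}\|_r+\|(T_{uv})_{c'}\|_r\le CL(r/M_s)^{1/2},\qquad\|(V_u)_{c'}\|_r\le CL(r/M)^{1/2}.
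\end{equation}
Let $z=\tau V_u+\tau'T_{uv}$ with $\tau,\tau'\in[0,1]$, and let $q=4p$. By \eqref{slab}, $\big\||\kappa z|\big\|_r\le L^C(r/M)^{1/2}$ for all $r\ge2$. As $Z$ is independent of $z$, expanding the exponential gives
$$\ep\lambda(z)^{2q}\le\ep\exp(2q^2|\kappa z|^2)\le\sum_{l\ge0}(L^C/M)^l\le2$$
for large $\nu_0$. The first and second partial derivatives of $\lambda$ are $\lambda$ times polynomials of degree at most two in the coordinates of $Z+\kappa z$, with coefficients bounded by $CL^2$. Hence
\begin{equation}\label{der}
\|\partial_{c'}\lambda(z)\|_{4p}+\|\partial_{c'}\partial_{c''}\lambda(z)\|_{4p}\le L^C .
\end{equation}
Taylor's formula with integral remainder, H\"older's inequality, \eqref{slab} and \eqref{der} now yield
$$\|I_s\|_p\le(M_s/M)^{1/2}\cdot M_s\cdot L^CM_s^{-3/2}=L^CM^{-1/2}.$$

For $II_s$, fix $u$ and $c'$, and write $H_v=H_{uv}$ and $T_v=(T_{uv})_{c'}$. We have $2H_vT_v=(H_v+T_v)^2-H_v^2-T_v^2$. Let $F_v$ stand for any one of $H_v+T_v$, $H_v$, $T_v$. It is a non-decreasing function of the variables in $P_v$, and these slabs are disjoint. So $\{(F_v^+)^2\}_v$ and $\{(F_v^-)^2\}_v$ are both NA. Lemma \ref{basic}(b) and \eqref{slab} give
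$$\Big\|\sum_v(H_vT_v-\ep H_vT_v)\Big\|_{2p}\le L^CM_s^{-1/2}.$$
Summing over $u$ and $c'$ and using \eqref{der}, we get $\|II_s\|_p\le L^CM^{-1/2}$.

Finally, \eqref{slab} and \eqref{der} give $\|\partial_{c'}\lambda(V_u)-\partial_{c'}\lambda(0)\|_p\le L^CM^{-1/2}$, and by Lemma \ref{basic}(c),
$$\sum_{u,v,c'}|\ep H_{uv}(T_{uv})_{c'}|\le\sum_{\vi,\vj\in B_\vm}|\ep\zeta_\vi\zeta_\vj|\le L^C .$$
So $\|III_s\|_p\le L^CM^{-1/2}$ as well. Altogether $\|\cR\|_p\le2^{C\nu-\nu^2/2}\le1/3$ when $\nu_0$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Let $(G,\overline G)$ be a centered, jointly Gaussian pair of fields with the same joint covariances as $(X,\overline X)$. For $c\subset D_\vm$ put $Y'_c=|D_\vm|^{-1/2}\overline G(c)$, and let $\Xi'$ be a copy of $\Xi$ independent of this pair.

For each $K$, Lemma \ref{near} and Proposition \ref{couple} couple the restrictions of $Y+\Xi$ and $Y'+\Xi'$. Extend both vectors by zero. The resulting laws are tight in the product topology. A subsequential limit as $K\to\infty$ is a coupling $(U,U')$ of the full vectors, and by lower semicontinuity
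\begin{equation}\label{cell}
\ep\big(|U_c-U'_c|-2\big)^+\le2\big(\beta_c+\|\vm\|^{-d-1}\big),\qquad c\subset D_\vm,\quad\nu(\vm)\ge\nu_0 .
\end{equation}
Using regular conditional distributions, we realize $(X,\Xi)$ and $(G,\overline G,\Xi')$ on one space so that $U=Y+\Xi$ and $U'=Y'+\Xi'$.

By \eqref{cell} and Lemma \ref{far}, and because $\alpha<1$,
$$\sum_{\nu(\vm)\ge\nu_0}L_\vm^{-1/2}\sum_{c\subset D_\vm}\ep\big(|U_c-U'_c|-2\big)^+\le C\sum_\nu\nu^{3d+1}2^{(\alpha-1)\nu}+C\sum_{\vm\ne\zero}\|\vm\|^{-d-1}<\infty .$$
A box has at most $\nu^d=o(L_\vm^{1/2})$ cells. Hence $\sum_{c\subset D_\vm}|U_c-U'_c|=o(L_\vm^{1/2})$ a.s.\ as $\|\vm\|\to\infty$. The Borel--Cantelli lemma gives $\max_{c\subset D_\vm}|Z_c|=O(L_\vm^{1/2})$, so
$$\sum_{c\subset D_\vm}|\Xi_c|\le L_\vm^{1/2}/\nu+O(\nu^dL_\vm^{-1/2})=o(L_\vm^{1/2})\quad a.s.$$
The same is true of $\Xi'$. Consequently
\begin{equation}\label{cells}
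\sum_{c\subset D_\vm}|\overline X(c)-\overline G(c)|=o\big(a(|D_\vm|)\big)\quad a.s.
\end{equation}

The four fields $\overline X$, $X-\overline X$, $\overline G$ and $G-\overline G$ are NA. The first two satisfy \eqref{dom} with $\xi+\ep\xi$ in place of $\xi$, and the last two are Gaussian with bounded variances. Moreover $|\overline X_\vi|\le C|\vi|^{1/4}$. Thus Lemma \ref{max} applies without restriction to $\overline X$, $\overline G$ and $G-\overline G$. It applies to $X-\overline X$ within sectors, and without restriction if $\ep w(\xi)<\infty$.

By the grid decomposition, a rectangle in $D_\vm$ is a disjoint union of cells and at most $2d$ rectangles of cardinality at most $2|D_\vm|/\nu$. By Lemma \ref{max} with $n_s=2^{m_s+1}$, the sums of $\overline X$ and $\overline G$ over the latter are uniformly $o(a(|D_\vm|))$. Together with \eqref{cells}, this gives
$$\epsilon_\vm:=\max_{R\subset D_\vm}|\overline X(R)-\overline G(R)|\big/a(|D_\vm|)\to0\quad a.s.\quad\text{as }\|\vm\|\to\infty .$$
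The sum of $a(|D_\vm|)$ over the boxes meeting $[\one,\vn]$ is at most $Ca(|\vn|)$. Therefore, as $|\vn|\to\infty$,
$$\max_{R\subset[\one,\vn]}|\overline X(R)-\overline G(R)|\le\sum_{D_\vm\cap[\one,\vn]\ne\emptyset}\epsilon_\vm\,a(|D_\vm|)=o\big(a(|\vn|)\big)\quad a.s.$$

It remains to remove the truncation. We have
$$\ep(G_\vi-\overline G_\vi)^2=\ep(X_\vi-\overline X_\vi)^2\le\ep[\xi^2;\xi>L_{\vm(\vi)}]\to0\quad\text{as }|\vi|\to\infty .$$
So $V([\one,\vn])=o(|\vn|)$ for both $X-\overline X$ and $G-\overline G$. By Lemma \ref{max} their rectangular sums are $o(a(|\vn|))$ in the stated ranges of $\vn$. This proves \eqref{gauss}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Theorem \ref{th2} applies with $\xi=|X_\one|$ and $\alpha=0$. We compare $G$ with a Brownian sheet by the standard spectral factorization. The spectral density $\psi(\omega)=\sum_\vh\Upsilon(\vh)\cos\langle\vh,\omega\rangle$ is continuous, even and non-negative, and $\psi(0)=\sigma^2$. Let $b_\vh$ be the Fourier coefficients of $\sqrt\psi$. If $\{\eta_\vj;\vj\in\Z^d\}$ are i.i.d.\ standard normal, then the field $\sum_\vj b_{\vi-\vj}\eta_\vj$ has the law of $G$. After enlarging the space we may assume that it equals $G$, and that $\eta([\one,\vk])=W_\vk$ for a Brownian sheet $W$.

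The field $F=G-\sigma\eta$ has spectral density $(\sqrt\psi-\sigma)^2$, which is continuous and vanishes at the origin. So $\Var\,F([\one,\vk])$ is always at most $C|\vk|$, and by Fej\'er's theorem it is $o(|\vk|)$ as $\vk\to\infty$. Given $\epsilon>0$, it follows that $\max_{\vk\le\vn}\Var\,F([\one,\vk])\le\epsilon|\vn|$ once $\min_sn_s$ is large. Apply Lemma \ref{gmax}, with $x=(2(d+1)\epsilon)^{1/2}a(|\vn|)$, to those such $\vn$ whose coordinates are powers of two. The bounds $2(\log|\vn|)^{-d-1}$ are summable. Hence $\max_{\vk\le\vn}|F([\one,\vk])|=o(a(|\vn|))$ a.s.\ as $\vn\to\infty$, and both assertions follow from \eqref{gauss}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
For $J\ne\emptyset$, the variables $X_\vi$ with $i_s=1$ for all $s\notin J$ form a $|J|$-dimensional field. It satisfies the hypotheses of Theorem \ref{th1}, with $\sigma_J$ in place of $\sigma$. A $|J|$-parameter Brownian sheet has $\limsup_{\vn\to\infty}W_\vn/a(|\vn|)=(2|J|)^{1/2}$ a.s.\ (Wichura 1973). This gives the lower bound.

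By Theorem \ref{th2}, it suffices to prove the upper bound for $G$. Fix $\epsilon>0$. In \eqref{var}, discard the non-positive terms having $h_s\ne0$ for some $s\notin J$. This shows that $\Var\,S_\vk\le(\sigma_J^2+\epsilon)|\vk|$ when $\min_{s\in J}k_s$ is large. Also $\Var\,S_\vk\le\Upsilon(\zero)|\vk|$ for all $\vk$. So there is an $n_0$ such that, for every $J\ne\emptyset$,
$$\max_{\vk\le\vn}\Var\,G([\one,\vk])\le(\sigma_J^2+\epsilon)|\vn|\quad\text{whenever }\min_{s\in J}n_s\ge n_0 .$$
Classify the indices $\vn$ by the set $J=\{s:n_s\ge n_0\}$, which is non-empty for large $|\vn|$. Within one class, consider those $\vn$ whose coordinates in $J$ are integer parts of powers of $1+\epsilon$. Apply Lemma \ref{gmax} to them with
$$x^2=2(1+\epsilon)|J|(\sigma_J^2+\epsilon)|\vn|\log\log|\vn| .$$
The bounds $2(\log|\vn|)^{-(1+\epsilon)|J|}$ are summable, since the other coordinates take finitely many values. Every index of the class lies below one of these, whose volume is larger by a factor of at most $(1+\epsilon)^d$. Use the Borel--Cantelli lemma and let $\epsilon\to0$.
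\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th4}]
(a) Different boxes will be independent. On the boxes with $m_1=0$ or $\|\vm\|<3$ take i.i.d.\ standard normal variables. Cut any other box $D_\vm$ into equal halves $A$ and $B$ along the first coordinate. With $\Phi$ the standard normal distribution function, define $z=z_\vm$ and $b$ by
$$1-\Phi(z)=\pi_\vm:=\frac1{\|\vm\|^d\log\|\vm\|},\qquad b=z|A|^{1/2}.$$
Then $z^2\sim2d\log\|\vm\|$. Let $I$ be a Bernoulli variable with mean $\pi_\vm$. Given $I=1$, let $(X_\vi)_{\vi\in A}$ and $(X_\vi)_{\vi\in B}$ be independent standard normal vectors, conditioned on $X(A)<-b$ and on $X(B)>b$ respectively. Given $I=0$, condition them on $X(A)\ge-b$ and on $X(B)\le b$. Unconditionally each of the two vectors is standard normal, and the events $\{I=1\}$, $\{X(A)<-b\}$ and $\{X(B)>b\}$ coincide.

\emph{Negative association.} Split $A=A_1\cup A_2$ and $B=B_1\cup B_2$. Let $f$ and $g$ be bounded non-decreasing functions of the variables in $A_1\cup B_1$ and in $A_2\cup B_2$, with $\ep g=0$. We must show that $\ep fg\le0$. The field $-X$ has the same description, with $A$ and $B$ exchanged and the same $I$, and $-f,-g$ are non-decreasing functions of it. So we may assume that $\ep[gI]\ge0$. Adding a constant, we may also assume that $f\ge0$.

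Put $x'=X(A_1)$, $y'=X(A_2)$, $x=X(B_1)$ and $y=X(B_2)$. The density of the box with respect to the standard normal law depends only on these sums. Thus the four vectors of deviations from the respective averages are independent of each other and of the sums. Integrating them out, we may take $f=f(x',x)$ and $g=g(y',y)$. For $l=0,1$ put
$$f_l(t)=\ep[f(x',t)\mid I=l],\qquad g_l(t)=\ep[g(y',t)\mid I=l].$$
These functions are non-decreasing. Since $x'$ and $y'$ are stochastically smaller given $I=1$ than given $I=0$, we have $f_1\le f_0$ and $g_1\le g_0$. Given $I$, the pair $(x',y')$ is independent of $(x,y)$, and $y'$ is stochastically non-increasing in $x'$. Also, $x$ and $y$ are unconditionally independent. Hence
$$\ep fg\le\ep f_I(x)g_I(y)=\ep\big[f_0(x)h_0(x)+f_1(x)h_1(x)\big],$$
where $h_0(t)=\ep[g_0(y);y\le b-t]$ and $h_1(t)=\ep[g_1(y);y>b-t]$.

For an upper half-line $E$, possibly $\emptyset$ or $\R$, let $H_l(E)=\ep[h_l(x);x\in E]$. Since $g_1\le g_0$, the function $h_0+h_1$ is non-increasing, and its mean at $x$ is $\ep g=0$. So $H_0(E)+H_1(E)\le0$. Since $g_l$ is non-decreasing, $h_l(t)<0$ implies $h_l(t')\le0$ for all $t'>t$. It follows that
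$$H_l(E')\le\max\{0,H_l(E)\}\quad\text{for upper half-lines }E'\subset E .$$
Indeed, if $H_l(E')>H_l(E)$, then $h_l$ is negative somewhere in $E\setminus E'$, and so non-positive on $E'$. As $H_0(\R)=-\ep[gI]\le0$, we get $H_0(E)\le0$ for every $E$. Therefore, whenever $E_1\subset E_0$,
$$H_0(E_0)+H_1(E_1)\le\max\{H_0(E_0),\,H_0(E_0)+H_1(E_0)\}\le0 .$$
Take $E_l=\{f_l>\tau\}$ and integrate over $\tau>0$. This gives $\ep fg\le0$, so the field is NA.

\emph{Covariances.} Distinct sites are correlated only if they lie in opposite halves of one box. For $\vi\in A$ and $\vj\in B$, conditioning on $I$ and using $\Phi'(z)\sim z\pi_\vm$ gives
$$|\Cov(X_\vi,X_\vj)|=\frac{\Phi'(z)^2}{|A|\,\pi_\vm(1-\pi_\vm)}\le\frac C{\|\vm\|^d\,|D_\vm|}.$$
Lags within $D_\vm$ satisfy $|h_s|<2^{m_s}$. Hence
$$\sum_{\|\vh\|\le2^k}\gamma(\vh)\le1+C\sum_{\vm\ne\zero}\|\vm\|^{-d}\prod_s\big(1\wedge2^{k-m_s}\big)\le C\log k,$$
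because the product is at most $2^{-\|\vm\|/(2d)}$ when $\|\vm\|>2dk$. This is \eqref{cov} with $\alpha=1$.

\emph{Failure of the approximation.} For every $m_0$, the sum of $\pi_\vm$ over $\min_sm_s\ge m_0$ diverges. By independence, almost surely there are boxes with $\min_sm_s$ arbitrarily large in which $X(B)-X(A)>2b$. On the other hand, $G(B)-G(A)$ has variance $(2+o(1))|A|$, so
$$\pr\big(G(B)-G(A)>3b/2\big)\le\|\vm\|^{-9d/8+o(1)},$$
which is summable. Thus $|X(A)-G(A)|+|X(B)-G(B)|\ge b/2$ along a sequence $\vm\to\infty$. Since $b\asymp a(|D_\vm|)$, part (a) follows.

(b) The number of $\vn$ with $|\vn|\le x$ is asymptotic to $x\log^{d-1}x/(d-1)!$, and those with a coordinate below a fixed bound are of smaller order. So we can choose $x_j\ge16^j$, increasing so fast that $\epsilon(x)\le4^{-j}$ for $x\ge x_j/2$ and the sets
$$A_j=\{\vn:x_j/2<|\vn|\le x_j,\ \min_sn_s\ge j\}$$
are disjoint with $|A_j|\ge C^{-1}x_j\log^{d-1}x_j$. Let $X_\one$ take each of the values $\pm2^{-j}a(x_j)$ with probability $1/(x_j\log^{d-1}x_j)$, and let it be zero otherwise. Then $\ep X_\one=0$ and $\ep w(|X_\one|)\le C\sum_j4^{-j}<\infty$.

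The events that $X_\vn=2^{-j}a(x_j)$ for some $\vn\in A_j$ are independent, with probabilities bounded away from zero. So infinitely many of them occur. At such a site, $X_\vn\ge2^j\epsilon(|\vn|)a(|\vn|)$ and $X_\vn\ge|\vn|^{1/4}$. The increment $\eta_\vn$ of $W$ over the unit cube with upper corner $\vn$ is almost surely $O(\log^{1/2}|\vn|)$. Since $|X_\vn-\sigma\eta_\vn|\le2^d\max_{\vk\le\vn}|S_\vk-\sigma W_\vk|$, part (b) follows.
\end{proof}

\end{document}
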